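\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\dpen}{\partial_{\rm pen}}
\newcommand{\SpenL}{S_{X,\lambda{\rm pen}}}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\cone}{cone}
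\DeclareMathOperator{\face}{face}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\thr}{thr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\Argmin}{Argmin}

\title{Sharp Noise Levels for Pattern Recovery by\\ Thresholded Penalized Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graczyk, Schneider, Skalski and Tardivel showed that thresholding a least-squares estimator penalized by a polyhedral gauge can recover every accessible pattern, provided that the minimizer is always unique and the noise is small enough. We remove the uniqueness assumption and determine how small the noise must be. For an arbitrary design we find the exact worst-case noise radius. For a Gaussian design and every polyhedral gauge, we derive the exact finite-sample law of the estimator with square-root tuning. The law shows that, for pattern recovery by a well-tuned estimator, $n$ Gaussian observations are worth $n-\delta$ orthogonal ones, where $\delta$ is the sample size at which the pattern becomes accessible. For polyhedral norms, a converse covers the whole solution path. For the thresholded LASSO with $s$ coefficients of size $\alpha$, we obtain the sharp threshold $n=\delta+2\sigma^2(\sqrt{\log(p-s)}+\sqrt{\log s})^2/\alpha^2$ whenever $s$ and $p-s$ tend to infinity.
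\end{abstract}

\section{Introduction}

Suppose that we observe
$$
y=X\beta+\eps,
$$
with a known matrix $X\in\R^{n\times p}$, an unknown vector $\beta\in\R^p$ and noise $\eps\in\R^n$. Least squares with a polyhedral penalty returns structured estimates: zeros and signs for the LASSO, ordered clusters for SLOPE, jumps for total variation. \citet{GSST} identify this structure, the \emph{pattern}, with the subdifferential of the penalty. Their Theorem~4.6 shows that recovering the pattern with probability above $1/2$ requires a restrictive noiseless recovery condition. Their Theorem~5.1 shows that thresholding lifts this restriction. If the pattern of $\beta$ is merely \emph{accessible}, and the minimizer is unique for every response, then the true pattern is nested in the estimated one once the noise and the tuning parameter are small enough. The proof is by compactness and gives no noise level. This article gives sharp forms of that theorem.

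For an arbitrary design we drop uniqueness, find the largest admissible noise radius and give an explicit thresholding rule. Qualitative results in this direction are known. \citet{FMP} need uniqueness only for the noiseless problem, and for $\ell_1$-type penalties the solution set is Lipschitz continuous without uniqueness \citep{MWY,Behrens}. \citet{Hejny} study proximal thresholding for fixed $p$ and $n\to\infty$.

A worst-case radius is pessimistic for random noise in high dimension, and our main results concern Gaussian designs. There, a pattern becomes accessible when $n$ passes the statistical dimension $\delta$ of the descent cone \citep{DT,ALMT}. \citet{OTH} showed that the squared error in the small-noise limit is about $\sigma^2\delta/(n-\delta)$. The factor $n-\delta$, the two tunings we use and the linearization of the penalty all appear in their work. Later results describe Lipschitz functions of the LASSO, single debiased contrasts or proportions of selection errors \citep{CMW,BZ,WWM}. They do not decide pattern recovery, which one wrong coordinate destroys.

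We compute the exact law of the whole estimator, for all $n$, $p$, $\sigma$ and every polyhedral gauge. To our knowledge this formula is new. The computation is of Kac--Rice type; \citet{AMS} use that method for the asymptotics of smooth problems. We deduce that the probability of pattern recovery is that of an orthogonal design with $n-\delta+O(\sqrt n)$ observations. Bounding the expected length of the solution path then gives a converse for all tuning parameters at once.

For the LASSO with $s$ non-zero coefficients of size $\alpha$, the result is a sharp threshold at
$$
n^*=\delta+\frac{2\sigma^2}{\alpha^2}\Big(\sqrt{\log(p-s)}+\sqrt{\log s}\Big)^2 .
$$
Without thresholding, the LASSO needs about $2s\log(p-s)$ observations \citep{Wainwright}. \citet{TB} treat the thresholded LASSO as $\alpha\to\infty$ with the design fixed. \citet{NT} attain the order of $n^*$ with a two-sample procedure, with an unspecified constant in front of $s\log(ep/s)$. The closest sharp result we know is that of \citet{HL}, on recovering binary signals by box relaxation.

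Section~\ref{sec:setting} fixes notation and Section~\ref{sec:fixed} deals with arbitrary designs. The exact law is stated in Section~\ref{sec:law}, applied to general gauges in Section~\ref{sec:gauss} and to the LASSO in Section~\ref{sec:lasso}. Appendix~\ref{app:facts} lists the known facts we use, and Appendix~\ref{app:proofs} contains the proofs.

\section{Setting and Notation}\label{sec:setting}

Let $B^*\subseteq\R^p$ be a polytope containing $0$, with vertices $u_l$, and let $\pen(b)=\max_l u_l'b$. We write $|\cdot|$ for the Euclidean norm and, for $\lambda>0$,
$$
\SpenL(y)=\Argmin_{b\in\R^p}\ \tfrac12|y-Xb|^2+\lambda\pen(b).
$$
A vector $b$ belongs to this set if and only if $X'(y-Xb)/\lambda$ lies in $\dpen(b)=\{v\in B^*:v'b=\pen(b)\}$. We identify the pattern of $b$ with this face of $B^*$, whose codimension is the \emph{complexity} of the pattern. Throughout, $F=\dpen(\beta)$, and $C_\beta$ is the relatively open convex cone of vectors with pattern $F$.

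Following \citet{GSST}, we call $\beta$ \emph{accessible} if $\row(X)\cap F\neq\emptyset$. The pattern of $\beta$ is \emph{nested} in that of $b$ if $b$ lies in
$$
\mO=\{b:\dpen(b)\subseteq F\}=\{b:\Gamma(b)>0\},\qquad
\Gamma(b)=\max_{u_l\in F}u_l'b-\max_{u_l\notin F}u_l'b,
$$
where $\Gamma=\infty$ if $F=B^*$. To \emph{threshold} $b$ is to replace $\dpen(b)$ by a face containing it. Thresholding can therefore recover $F$ only from a minimizer in $\mO$, and such a minimizer exists only if $\beta$ is accessible.

The set $\mO$ is open. Since $v'\beta$ is constant for $v\in F$, every $b\in\mO$ and $\gamma>0$ satisfy
\begin{equation}\label{eq:local}
\begin{gathered}
\pen(b)=\pen(\beta)+\max_{v\in F}v'(b-\beta),\\
\Gamma(b+\gamma\beta)\ge\Gamma(b)+\gamma\Gamma(\beta),\qquad \dpen(b+\gamma\beta)=\dpen(b).
\end{gathered}
\end{equation}

We denote by $\face(E)$ the smallest face of $B^*$ containing $E$, by $\ri$ the relative interior and by $\Pi_K$ the Euclidean projection onto $K$. The standard normal density on $\R^j$ is $\phi_j$, with $\phi=\phi_1$, and $c_n=\int_0^\infty 2x^ne^{-x^2/2}\,dx$. In the \emph{Gaussian model}, $X$ has independent $\mN(0,1)$ entries and $\eps\sim\mN(0,\sigma^2I_n)$ is independent of $X$, with $\sigma>0$.

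\section{Arbitrary Designs: The Exact Noise Radius Without Uniqueness}\label{sec:fixed}

Consider the polytope $D=\{z\in\col(X):X'z\in B^*\}$. Let $D(x)$ be its face on which $z'x$ is maximal, and let $D_\beta=\{z\in D:X'z\in F\}$. If $\beta$ is accessible, then $D_\beta=D(X\beta)$, and we set
$$
\rho=\inf\{|x-X\beta|:x\in\col(X),\ D(x)\not\subseteq D_\beta\}\in(0,\infty].
$$
This is the distance from $X\beta$ to the union of the normal cones of $D$ at its vertices outside $D_\beta$. It is thus positive, and attained when finite. With $\hat x$ the fitted value shared by all minimizers, define
$$
\hat F_\tau=\face\Big(\bigcup\{X'D(x):x\in\col(X),\ |x-\hat x|\le\tau\}\Big).
$$

\begin{theorem}\label{thm:fixed}
Let $X$ be arbitrary, $\beta$ accessible, $\lambda>0$ and $\Delta=\dist(\Pi_{\col(X)}\eps,\lambda D_\beta)$. Let $\hat\beta\in\ri\SpenL(y)$.
\begin{enumerate}
\item If $\Delta<\rho$, then $\dpen(\hat\beta)\subseteq F$.
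\item The radius is optimal. If $\rho<\infty$, then for every $\lambda>0$ there is a noise vector with $\Delta\le\rho+\lambda\diam(D)$ for which no minimizer lies in $\mO$.
\item We always have $\dpen(\hat\beta)\subseteq\hat F_\tau$. If $\row(X)$ meets $\ri F$ and $\Delta\le\tau<\rho-\Delta$, then $\hat F_\tau=F$. If $\row(X)$ misses $\ri F$, then some accessible $b$ with $Xb=X\beta$ has a different pattern, and no procedure can tell the two apart.
\end{enumerate}
\end{theorem}

Since $\Delta\to0$ as $(\eps,\lambda)\to0$, part~1 contains Theorem~5.1 of \citet{GSST}. The restriction to the relative interior is necessary: for the LASSO with $X=(1,1)$ and $\beta=(1,1)'$, the extreme minimizers have a zero coordinate.

The theorem of \citet{GSST} on recovery without thresholding can also be made exact. Let $Z=\{z\in\R^n:X'z\in F\}$ and $U=(X\lin(C_\beta))^\perp$. By their Proposition~4.7, noiseless recovery means that $0\in\Pi_UZ$.

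\begin{proposition}\label{prop:half}
Let $P_t$ be the probability that $\SpenL(tX\beta+\eps)$ meets $C_\beta$ for some $\lambda>0$. As $t\to\infty$, $P_t$ increases to $\P(\Pi_U\eps\in\lambda\Pi_UZ\text{ for some }\lambda>0)$. If $\eps$ is symmetric and has a density, this limit is $1$ when $0$ is an interior point of $\Pi_UZ$ in $U$, and at most $1/2$ otherwise.
\end{proposition}

For polyhedral gauges this covers the boundary case set aside by \citet{VPF}. The half-space argument is that of \citet{LST}; \citet{Hejny} give a related criterion for positive definite covariance.

\section{The Exact Law of the Estimator Under a Gaussian Design}\label{sec:law}

From now on we work in the Gaussian model. Let $Q\subseteq\R^p$ be any non-empty polyhedron and $f_Q(b)=\sup_{v\in Q}v'b$. We study the problem
\begin{equation}\label{eq:sqrt}
\min_{b\in\R^p}\ |y-Xb|+f_Q(b).
\end{equation}
For $Q=\mu B^*$, a minimizer with residual $r\neq0$ belongs to $\SpenL(y)$ with $\lambda=\mu|r|$. This is the square-root tuning of \citet{BCW}. Rows with an invertible covariance $\Sigma$ are covered by replacing $b$ with $\Sigma^{1/2}b$ and $Q$ with $\Sigma^{-1/2}Q$.

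For a non-empty face $G$ of $Q$, let $C_G=\{b:\partial f_Q(b)=G\}$. This cone spans the space $T_G$ orthogonal to the directions of $G$; we write $k=\dim T_G$. The graph of $\partial f_Q$ is the disjoint union of the $p$-dimensional cells $C_G\times G$, and we give each cell its Lebesgue measure. The map $(b,v)\mapsto b+v$ is a measure-preserving bijection from the graph to $\R^p$, with inverse
$$
g\mapsto(H(g),V(g))=(g-\Pi_Qg,\ \Pi_Qg).
$$
We write $k(g)$ for the value of $k$ on the corresponding cell. Below, $g$ is a standard normal vector in $\R^p$, and $H,V$ stand for $H(g),V(g)$.

\begin{theorem}[Exact law]\label{thm:law}
Let $\mE$ be the event that \eqref{eq:sqrt} has a minimizer $\hat\beta$ with $r=y-X\hat\beta\ne0$. On $\mE$, the minimizer is almost surely unique. The law of $(\hat\beta,X'r/|r|,|r|)$, restricted to $\mE$, has the density
$$
c_n\,\frac{\sigma^2+\dist(\beta,T_G)^2}{\sigma\,(\sigma^2+|b-\beta|^2)^{(n+1)/2}}\;
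\phi_p(v)\;\phi\Big(\frac{R+v'(b-\beta)}{\sigma}\Big)\,\frac{R^{n-k-1}}{(n-k-1)!}
$$
at $(b,v,R)\in C_G\times G\times(0,\infty)$ if $k<n$. Cells with $k\ge n$ carry no mass.
\end{theorem}

We call \eqref{eq:sqrt} with $y=\eps$ the \emph{local problem} for $Q$ and write $\hat h$ for its minimizer. For this problem, one auxiliary variable turns the density into a Gaussian one.

\begin{corollary}\label{cor:coupling}
In the local problem, let $\xi\sim\chi_{n+1}$ be independent of $(X,\eps)$. On $\mE$, put
$$
\hat\nu=\frac{\sigma^2\xi^2}{\sigma^2+|\hat h|^2},\qquad
\hat g=\frac{\sqrt{\hat\nu}}{\sigma}\,\hat h+\frac{X'r}{|r|},\qquad
\hat m=\frac{\sqrt{\hat\nu}}{\sigma}\,|r|.
$$
Then $\hat h=\sigma H(\hat g)/\sqrt{\hat\nu}$ and $\hat\nu=\xi^2-|H(\hat g)|^2$. For every measurable $\Psi\ge0$,
$$
\E[\Psi(\hat g,\hat m);\mE]=\E\big[\Psi(g,m)\min\{1,e^{2(m+V'H)}\};\ k(g)<n\big],
$$
where, given $g$, the variable $m$ has the gamma law with shape $n-k(g)$ and scale $1$.
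\end{corollary}

The weight on the right is at most one. Hence, for every Borel set $E\subseteq\R^p$,
\begin{equation}\label{eq:tv}
\P(g\in E)-\P(\mE^c)\ \le\ \P(\mE,\ \hat g\in E)\ \le\ \P(g\in E).
\end{equation}
This controls the whole vector in total variation, so it applies to events that depend on every coordinate.

\section{Pattern Recovery: Gaussian Versus Orthogonal Designs}\label{sec:gauss}

We consider two tunings, each with an associated polyhedron:
\begin{align}
&\text{minimize }|y-Xb|+\mu\pen(b), &&Q=\mu F,\tag{S}\label{eq:S}\\
&\text{minimize }|y-Xb|\text{ subject to }\pen(b)\le\pen(\beta), &&Q=\cone(F).\tag{C}\label{eq:C}
\end{align}
Tuning \eqref{eq:C} is an oracle choice, with $\lambda\ge0$ a Lagrange multiplier. By \eqref{eq:local}, on the open set $\mO$ each problem agrees, up to a constant, with the local problem for $Q$ in the variable $h=b-\beta$. By convexity, $b\in\mO$ is a (unique) minimizer if and only if $b-\beta$ is a (unique) minimizer of the local problem.

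Put $\delta_Q=\E|H|^2=\E\dist(g,Q)^2$. Then $\delta=\delta_{\cone(F)}$ is the statistical dimension mentioned in the introduction, and $\delta_{\mu F}\ge\delta$ for all $\mu$.

\begin{definition}
Fix any norm $\|\cdot\|$ on $\R^p$. The \emph{thresholded pattern} of $b$ at level $\tau\ge0$ is
$$
\thr_\tau(b)=\face\Big(\bigcup\{\dpen(\tilde b):\|\tilde b-b\|\le\tau\}\Big).
$$
The \emph{success set} is $\mS=\{b:\thr_\tau(b)=F\text{ for some }\tau\ge0\}$.
\end{definition}

For the LASSO and the supremum norm this is ordinary hard thresholding. A similar rule appears in earlier versions of \citet{GSST}.

Call a Borel set $\mA\subseteq\mO$ \emph{star-shaped} if it is mapped into itself by $b\mapsto\beta+x(b-\beta)$ for all $x\in(0,1]$. By \eqref{eq:local}, these maps preserve patterns on $\mO$, and they send balls to balls. So $C_\beta$, $\mO$ and $\mS$ are star-shaped. They correspond to recovery without thresholding, nestedness and recovery with thresholding. Define
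$$
\pi_Q(\mA,\nu)=\P\big(\beta+\sigma H/\sqrt\nu\in\mA\big)\quad\text{for }\nu>0,
$$
and $\pi_Q(\mA,\nu)=0$ for $\nu\le0$. This function is non-decreasing in $\nu$. By the same localization, it is the probability that the estimator lies in $\mA$ under an orthogonal design with $X'X=\nu I_p$, using $\lambda=\mu\sigma\sqrt\nu$ or the constraint in \eqref{eq:C}. For $t\ge1$, let
$$
\nu_-(Q)=(\sqrt n-2t)^2-(\sqrt{\delta_Q}+2t)^2,\qquad
\nu_+(Q)=(\sqrt n+2t)^2-(\sqrt{\delta_Q}-2t)_+^2 .
$$

\begin{theorem}\label{thm:compare}
Let $\pen$ be any polyhedral gauge, $\mA$ star-shaped, $t\ge1$ and $\sqrt n>\sqrt{\delta_Q}+4t$. For either tuning,
$$
\pi_Q(\mA,\nu_-(Q))-\omega\le\P(\text{the minimizer is unique and lies in }\mA)
$$
and
$$
\P(\text{some minimizer lies in }\mA)\le\pi_Q(\mA,\nu_+(Q))+\omega .
$$
Here $\omega=4e^{-t^2/2}$ for \eqref{eq:C}, and $\omega=4e^{-t^2/2}+\P(k(g)\ge n)$ for \eqref{eq:S}.
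\end{theorem}

Under the hypothesis, $\nu_\pm(Q)=n-\delta_Q+O(t\sqrt n)$. With tuning \eqref{eq:C}, a Gaussian design thus costs $\delta+O(t\sqrt n)$ observations more than an orthogonal one. This holds for every gauge, pattern and noise level.

\begin{example}
Let $d_\beta$ be the $\|\cdot\|$-distance from $\beta$ to the complement of $\mO$. If $\|b-\beta\|\le\tau<d_\beta/2$, then $\thr_\tau(b)=F$. Hence $\pi_Q(\mS,\nu)\ge\P(2\sigma\|H\|<d_\beta\sqrt\nu)$. For SLOPE with largest weight $w_1$, tuning \eqref{eq:S} and the supremum norm, we have $\|H\|_\infty\le\|g\|_\infty+\mu w_1$. In this case $d_\beta$ is at least half the smallest gap between distinct values among $0,|\beta_1|,\dots,|\beta_p|$.
\end{example}

It remains to ask whether some other point of the solution path does better. The next theorem shows that the whole path fails when the corresponding orthogonal problems all fail with overwhelming probability.

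\begin{theorem}[Converse for the whole path]\label{thm:path}
Let $\pen$ be a polyhedral norm, $\beta\ne0$, $t\ge1$ and $\gamma\in(0,1]$. Let $N\ge\max(p,2)$ be such that $\pen(b)/|b|$ and $\|b\|/|b|$ lie in $[1/N,N]$ for all $b\neq0$, and
$$
\sqrt n\,|\beta|/\sigma\le N,\qquad \gamma\sqrt n\,\Gamma(\beta)/\sigma\ge1/N .
$$
Then, for an absolute constant $C$,
$$
\P\big(\exists\lambda>0:\SpenL(y)\cap\mS\neq\emptyset\big)\le
N^C\Big(\sup_{\mu>0}\pi_{\mu F}\big(\mS,(1+\gamma)^2\nu_+(\mu F)\big)+e^{-t^2/2}\Big)+\frac CN .
$$
\end{theorem}

\section{The Sharp Threshold for the Thresholded LASSO}\label{sec:lasso}

Let $\pen=\|\cdot\|_1$ and let $\beta$ have $s$ non-zero coordinates. Then
$$
\delta_{\mu F}=s(1+\mu^2)+(p-s)\E(|g_1|-\mu)_+^2 .
$$
Let $\mu^*$ minimize this expression, and put $L_0=\sqrt{2\log(p-s)}$, $L_1=\sqrt{2\log s}$ and $L=L_0+L_1$.

\begin{theorem}\label{thm:lasso}
Let $s\to\infty$ and $p-s\to\infty$, with $n$, $\sigma$ and $\alpha>0$ varying arbitrarily. Put $n^*=\delta+\sigma^2L^2/\alpha^2$ and fix $\eta\in(0,1)$.
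\begin{enumerate}
\item Suppose that $n\ge(1+\eta)n^*$ and all non-zero $|\beta_j|$ are at least $\alpha$. Let $\hat\beta$ solve \eqref{eq:S} with $\mu=\mu^*$, and let $\hat k$ be its number of non-zero coordinates. With probability tending to one, setting to zero all coordinates with
$$
|\hat\beta_j|\le\tau=(1+n^{-1/4})(L_0-\mu^*)\,\frac{|y-X\hat\beta|}{n-\hat k}
$$
recovers $\sign(\beta)$.
\item Suppose that $n\le(1-\eta)n^*$ and all $|\beta_j|$ are at most $\alpha$. With probability tending to one, there are no $\lambda>0$ and $\tau\ge0$ for which the thresholded LASSO recovers $\sign(\beta)$.
\end{enumerate}
\end{theorem}

The procedure in part~1 uses neither $\sigma$ nor $\alpha$, and does not split the sample. The first term of $n^*$ is the accessibility threshold, and the second is the sample size an orthogonal design would need. The theorem covers sublinear and linear sparsity, and any ratio between the two terms.

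\section{Conclusion}

Accessibility suffices for nestedness without any uniqueness assumption, and the admissible noise can be computed. Under a Gaussian design, the sample size needed for pattern recovery is the sum of a term for accessibility and a term for denoising.

Several questions remain. Tuning \eqref{eq:C} uses $\pen(\beta)$ and Theorem~\ref{thm:lasso} uses $s$; we have not shown that a fully adaptive tuning attains the same constants. Because of the factor $N^C$, Theorem~\ref{thm:path} gives a sharp threshold only where the orthogonal problem has a sufficiently steep one, which we have verified for the LASSO alone. Finally, the exact law relies on the design being Gaussian.

\appendix

\section{Appendix -- Facts used in the proofs}\label{app:facts}

\begin{enumerate}
\item[(F1)] A linear program with a finite optimum has a primal-dual optimal pair in which an inequality constraint is active if and only if its multiplier is positive \citep{GT}.
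\item[(F2)] A $1$-Lipschitz function of a standard normal vector has variance at most $1$, and exceeds its mean by $t$ with probability at most $e^{-t^2/2}$. In particular, $\sqrt{\delta_Q}-1\le\E|H|\le\sqrt{\delta_Q}$ and $\sqrt{j-1}\le\E\chi_j\le\sqrt j$.
\item[(F3)] Let $W$ be a $j\times j$ Wishart matrix with $i$ degrees of freedom and covariance $\Sigma$, and write $(i)_j=i(i-1)\cdots(i-j+1)$. By the Cauchy--Binet formula, $\E\det W=(i)_j\det\Sigma$ and $\E\adj W=(i)_{j-1}\adj\Sigma$, where $\adj$ is the adjugate.
\item[(F4)] In the Gaussian model, $|X^+\eps|^2/\sigma^2$ is distributed as a ratio $\chi^2_{\min(n,p)}/\chi^2_{|n-p|+1}$ of independent variables. Here $X^+$ is the Moore--Penrose inverse.
\item[(F5)] For a polyhedral norm and almost every $X$, the set $\SpenL(y)$ is a singleton for all $y$ and $\lambda$, and its element has complexity at most $n$ \citep[Corollary~6.2 and Proposition~6.3]{GSST}.
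\item[(F6)] For the $\ell_1$-norm and $\beta\neq0$, $\min_\mu\sqrt{\delta_{\mu F}}\le\sqrt\delta+6$ \citep[Proposition~1]{FM}.
\end{enumerate}

\section{Appendix -- Proofs}\label{app:proofs}

\subsection{Proofs for Section~\ref{sec:fixed}}

\begin{lemma}\label{lem:lp}
For $x\in\col(X)$, let $J(x)=\Argmin\{\pen(b):Xb=x\}$. Then $X'D(x)\subseteq\dpen(b)$ for all $b\in J(x)$, and $\dpen(b)=\face(X'D(x))$ for all $b\in\ri J(x)$.
\end{lemma}

\begin{proof}
Minimizing $t$ subject to $u_l'b\le t$ for all $l$ and $Xb=x$ is a linear program with a finite optimum. Its dual maximizes $z'x$ over $z\in\col(X)$ and probability vectors $(q_l)$ with $X'z=\sum_lq_lu_l$. Hence $(X'z)'b=\pen(b)$ for $z\in D(x)$ and $b\in J(x)$, which is the first claim.

By (F1), there are $b_0\in J(x)$ and $z\in D(x)$ with $X'z\in\ri\dpen(b_0)$. Thus $\dpen(b_0)\subseteq\face(X'D(x))$. Any $b\in\ri J(x)$ is a proper convex combination of $b_0$ and a point of $J(x)$. As $\pen$ is constant on $J(x)$, this gives $\dpen(b)\subseteq\dpen(b_0)$.
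\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $y_0=\Pi_{\col(X)}y$. The optimality condition gives $(y_0-\hat x)/\lambda\in D(\hat x)$, that is, $\hat x=y_0-\Pi_{\lambda D}y_0$. Moreover, $\SpenL(y)=J(\hat x)$. The map $I-\Pi_{\lambda D}$ is $1$-Lipschitz, and it sends $x+\lambda z$ to $x$ whenever $z\in D(x)$. Taking $x=X\beta$ and $z\in D_\beta$ shows that $|\hat x-X\beta|\le\Delta$.

1. If $\Delta<\rho$, then $D(\hat x)\subseteq D_\beta$, and Lemma~\ref{lem:lp} gives $\dpen(\hat\beta)\subseteq F$.

2. Let $x$ attain $\rho$, take $z\in D(x)$ and set $\eps=x-X\beta+\lambda z$. Then $\Delta\le\rho+\lambda\diam(D)$ and $\hat x=x$. The subdifferential at every minimizer contains $X'D(x)$, which is not contained in $F$.

3. The first claim follows from Lemma~\ref{lem:lp} with $x=\hat x$. If $\Delta\le\tau<\rho-\Delta$, the ball defining $\hat F_\tau$ contains $X\beta$, and all its points are at distance less than $\rho$ from $X\beta$. Hence $\hat F_\tau=\face(X'D_\beta)=\face(\row(X)\cap F)$. As $\row(X)\cap F$ is convex, this face equals $F$ exactly when $\row(X)$ meets $\ri F$. Otherwise, by Lemma~\ref{lem:lp}, any $b\in\ri J(X\beta)$ is accessible and has a different pattern.
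\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:half}]
Recovery occurs if and only if $\eps\in X(C_\beta-t\beta)+\lambda Z$ for some $\lambda>0$. Since $C_\beta$ is a relatively open convex cone containing $\beta$, the sets $C_\beta-t\beta$ increase to $\lin(C_\beta)$. This gives the limit. If $0$ is interior to $\Pi_UZ$, the dilates of this set cover $U$. Otherwise, either $Z$ is empty or some non-zero $a\in U$ satisfies $a'z\ge0$ on $Z$. The limit is then $0$ or at most $\P(a'\eps\ge0)=1/2$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:law}}

In the next two lemmas, $A\in\R^{n\times k}$ and $\eps\in\R^n$ have independent standard normal entries, $M=A'A$ and $\kappa=(1+|h|^2)^{1/2}$.

\begin{lemma}\label{lem:w}
Let $k\le n$ and $w\in\R^k$. Put $h_w=M^{-1}(A'\eps-w)$ and $R_w=|\eps-Ah_w|$. For measurable $\Psi\ge0$,
\begin{multline*}
\E[\Psi(h_w,R_w,M);R_w>0]\\
=\frac{c_n}{(n-1)!}\int_{\R^k}\int_0^\infty\frac{R^{n-k-1}}{\kappa^{n-1}}\,\phi_k(a)\,\phi(R+a'h)\,\E[\Psi(h,R,M_*)\det M_*]\,dR\,dh .
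\end{multline*}
Here $a=w/R$, $M_*=aa'+W$, and $W$ is Wishart with $n-1$ degrees of freedom and covariance $(I_k+hh')^{-1}$.
\end{lemma}

\begin{proof}
Let $\Xi(A,r)$ be continuous with compact support in $\{\operatorname{rank}A=k,\ r\ne0\}$. Then
$$
\int(\det M)^{-1/2}\int_{\{r:A'r=w\}}\Xi\,dr\,dA=\int|r|^{-k}\int_{\{A:A'r=w\}}\Xi\,dA\,dr,
$$
where the inner integrals use Lebesgue measure on affine subspaces. Indeed, both sides are continuous in $w$, and both are densities of the image of $\Xi\,dA\,dr$ under $(A,r)\mapsto A'r$. The identity extends to all measurable $\Xi\geq0$ on the same open set.

For fixed $A$, write $\eps=r+Ah$ with $A'r=w$. Then $h=h_w$, $|r|=R_w$ and $d\eps=(\det M)^{1/2}dr\,dh$. The expectation therefore equals
$$
\iint|r|^{-k}\int_{\{A:A'r=w\}}\Psi\det M\;\phi_{nk}(A)\,\phi_n(r+Ah)\,dA\,dr\,dh .
$$
By rotation invariance, we may take $r=(R,0,\dots,0)'$ in the inner integral. The first row of $A$ is then $a'$, and the remaining block $A_0$ is free. We have
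$$
\phi_{nk}(A)\phi_n(r+Ah)=\phi_k(a)\,\phi(R+a'h)\,\phi_{(n-1)k}(A_0)\,\phi_{n-1}(A_0h).
$$
The last two factors equal $(2\pi\kappa^2)^{-(n-1)/2}$ times the density of $n-1$ independent $\mN(0,(I_k+hh')^{-1})$ rows. Finally, integrate over $r$ in polar coordinates. By the duplication formula for the gamma function, the unit sphere of $\R^n$ has area $(2\pi)^{(n-1)/2}c_n/(n-1)!$.
\end{proof}

\begin{lemma}\label{lem:a}
Let $k<n$ and $a\in\R^k$. Almost surely, the system $A'(\eps-Ah)=Ra$, $R=|\eps-Ah|$ has at most one solution. On the event that a solution exists, $(h,R)$ has the density
$$
c_n\,\kappa^{-(n+1)}\,\phi_k(a)\,\phi(R+a'h)\,R^{n-k-1}/(n-k-1)! .
$$
\end{lemma}

\begin{proof}
For $k=0$ this is Lemma~\ref{lem:w}. In general, $R_w^2=R_0^2+w'M^{-1}w$, and $R_0>0$ almost surely. Hence $w\mapsto a=w/R_w$ is a diffeomorphism from $\R^k$ onto $\{a:a'M^{-1}a<1\}$, with Jacobian
$$
R_w^{-k}(1-a'M^{-1}a)=R_w^{-k}\det(M-aa')/\det M .
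$$
The system is solvable exactly for $a$ in this ellipsoid, with unique solution $(h_w,R_w)$.

Let $\psi$ and $\Psi$ be non-negative and continuous, with compact supports in $\R^k$ and $\R^k\times(0,\infty)$. Changing variables gives
$$
\int\psi(a)\,\E[\Psi(h,R);\text{solvable}]\,da=\int\E\Big[\psi(a)\,\Psi(h_w,R_w)\,R_w^{-k}\,\frac{\det(M-aa')}{\det M}\Big]dw,
$$
with $a=w/R_w$ on the right. Apply Lemma~\ref{lem:w}, use $\E\det W=(n-1)_k\,\kappa^{-2}$ from (F3), and substitute $R^{-k}dw=da$ at fixed $R$. This shows that, for almost every $a$, $\E[\Psi(h,R);\text{solvable}]$ is the integral of $\Psi$ against the stated density. Both quantities are continuous in $a$. For the first, this follows from dominated convergence, since $R\to\infty$ at the boundary of the ellipsoid. So they agree for every $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
A point $b\in C_G$ with residual $r\ne0$ is a minimizer if and only if $X'z\in G$, where $z=r/|r|$. Use orthonormal coordinates adapted to $T_G\oplus T_G^\perp$, and write $X=(A,\tilde A)$, $\beta=(\beta_T,\beta_\perp)$ and $v=(a,v_\perp)$. The component $a$ is the same for all $v\in G$, and the optimality condition implies $A'z=a$.

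Suppose that $k\ge n$. Then $A'$ is almost surely injective. Along each ray $\{xA:x>0\}$ of such matrices, the equation $xA'z=a$ has a unit solution for at most one $x$. So, almost surely, no unit vector $z$ satisfies $X'z\in G$.

We next prove uniqueness. Let $b_1$ be a minimizer with residual $R_1z$, where $R_1>0$ and $|z|=1$, and put $v=X'z$. For every $b$,
$$
|y-Xb|+f_Q(b)\ge z'(y-Xb)+v'b=z'y,
$$
with equality at $b_1$. Any minimizer $b_2$ therefore has residual $R_2z$ with $R_2\ge0$, and satisfies $v'b_2=f_Q(b_2)$. Let $G$ be the face with $v\in\ri G$. Then $b_1,b_2\in T_G$, and $k<n$ almost surely. Hence, almost surely, $A$ is injective and $y\notin\col(A)$, so that $z\notin\col(A)$. Now $A(b_1-b_2)=(R_2-R_1)z$ forces $b_1=b_2$.

Finally, fix $G$ with $k<n$. We have $y=A\beta_T+\tilde\eps$, where $\tilde\eps=\tilde A\beta_\perp+\eps$ is independent of $A$ and has covariance $\tilde\sigma^2I_n$ with $\tilde\sigma^2=\sigma^2+|\beta_\perp|^2$. Write $b=(\beta_T+h,0)$ and $\zeta=R+a'h$. By Lemma~\ref{lem:a} and scaling, the solution $(h,R)$ of $A'z=a$ has the density
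$$
c_n\,\tilde\sigma\,(\tilde\sigma^2+|h|^2)^{-(n+1)/2}\,\phi_k(a)\,\phi(\zeta/\tilde\sigma)\,R^{n-k-1}/(n-k-1)! .
$$
The vector $z$ is a function of $(A,\tilde\eps)$, and $z'\tilde\eps=\zeta$. Given $(A,\tilde\eps)$, Gaussian conditioning shows that $v_\perp=\tilde A'z$ has the density
$$
\phi_{p-k}(v_\perp)\,\frac{\sigma^{-1}\phi((\zeta-\beta_\perp'v_\perp)/\sigma)}{\tilde\sigma^{-1}\phi(\zeta/\tilde\sigma)} .
$$
Multiply the two densities and restrict to $C_G\times G$. The formula follows because $\tilde\sigma^2+|h|^2=\sigma^2+|b-\beta|^2$ and $\zeta-\beta_\perp'v_\perp=R+v'(b-\beta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coupling}]
By scaling, take $\sigma=1$. Since each $C_G$ is a cone, $H(\hat g)=\sqrt{\hat\nu}\,\hat h$, which gives both identities. Given $(X,\eps)$ with $\hat h=h$, the variable $x=\sqrt{\hat\nu}=\xi/\kappa$ has the density $2c_n^{-1}\kappa^{n+1}x^ne^{-\kappa^2x^2/2}$. Multiply this by the density in Theorem~\ref{thm:law}, and substitute $H=xh$ and $m=xR$. The powers of $x$ cancel, and the density of $(H,v,m,x)$ is
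$$
2e^{-x^2/2}\,\phi\Big(\frac{m+v'H}{x}\Big)\;e^{-|H|^2/2}\phi_p(v)\;\frac{m^{n-k-1}}{(n-k-1)!}.
$$
We have $\int_0^\infty2e^{-x^2/2}\phi(c/x)\,dx=e^{-|c|}$ for real $c$, and $e^{-|H|^2/2}\phi_p(v)=e^{v'H}\phi_p(H+v)$. With $c=m+v'H$, the density of $(\hat g,\hat m)$ is therefore
$$
\phi_p(g)\;\frac{m^{n-k-1}e^{-m}}{(n-k-1)!}\;e^{c-|c|},
$$
as claimed.
\end{proof}

\subsection{Proofs for Section~\ref{sec:gauss}}

\begin{lemma}\label{lem:mass}
If $\sqrt n\ge\sqrt{\delta_Q}+2t$, the local problem satisfies $\P(\mE^c)\le2e^{-t^2/2}+\P(k(g)\ge n)$. If $Q$ is a cone, the last term can be omitted.
\end{lemma}

\begin{proof}
Write $k=k(g)$. For $x>0$, the map $g\mapsto V+(1+x)H$ is a bijection of $\R^p$ with Jacobian $(1+x)^k$. Hence
$$
\E\big[(1+x)^ke^{-xg'H-x^2|H|^2/2}\big]=1 .
$$
Since $\E[e^{-xm}\mid g]=(1+x)^{k-n}$ on $\{k<n\}$, it follows that
$$
\E\big[e^{-x(m+V'H)-(x+x^2/2)|H|^2};\,k<n\big]\le(1+x)^{-n}.
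$$
Take $d=(\sqrt{\delta_Q}+t)^2$ and $x=(n-d)/(n+d)$. Using $\log(1+x)\ge x-x^2/2$, we get
$$
\P(k<n,\ m+V'H<0,\ |H|^2\le d)\le\frac{e^{(x+x^2/2)d}}{(1+x)^n}\le e^{-\frac{(n-d)^2}{2(n+d)}}\le e^{-t^2/2}.
$$
Also $\P(|H|^2>d)\le e^{-t^2/2}$ by (F2). The first claim now follows from Corollary~\ref{cor:coupling} with $\Psi=1$.

If $Q$ is a cone, then $V'H=0$, so $\P(\mE^c)=\P(k\ge n)$. The first display bounds $\P(k\ge n,\ |H|^2\le d)$ by the same quantity $e^{(x+x^2/2)d}(1+x)^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Apply (F2) to $\xi$ and, through \eqref{eq:tv}, to $|H(\hat g)|$. Since $\hat\nu=\xi^2-|H(\hat g)|^2$,
$$
\P(\mE,\ \hat\nu>\nu_+)\le2e^{-t^2/2},\qquad\P(\mE,\ \hat\nu<\nu_-)\le2e^{-t^2/2}.
$$
Now $\hat h=\sigma H(\hat g)/\sqrt{\hat\nu}$ and $\mA$ is star-shaped. So \eqref{eq:tv} gives
\begin{equation}\label{eq:sandwich}
\pi_Q(\mA,\nu_-)-\P(\mE^c)-2e^{-t^2/2}\le\P(\mE,\ \beta+\hat h\in\mA)\le\pi_Q(\mA,\nu_+)+2e^{-t^2/2}.
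\end{equation}
On $\mE$, almost surely, some minimizer lies in $\mA\subseteq\mO$ if and only if $\beta+\hat h\in\mA$, and it is then unique. Lemma~\ref{lem:mass} completes the proof.
\end{proof}

The upper bound in \eqref{eq:sandwich} needs no condition on $n$. It also holds for the local problem with $n+1$ observations, with $\nu_+$ unchanged, because $\E\chi_{n+2}\le\sqrt n+1$.

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Take $\sigma=1$. The absolute constants $C,c>0$ may change from line to line. Put $\tilde\beta=(1+\gamma)\beta$, and let $b_\lambda$ be the minimizer for the response $X\tilde\beta+\eps$. By (F5) it is almost surely unique, hence continuous in $\lambda$. It equals $0\notin\mS$ for large $\lambda$. There are four steps.

1) \emph{Success forces the path $(b_\lambda)$ to travel some distance in $\mS$.} Suppose that $b\in\SpenL(y)$ and $\thr_\tau(b)=F$. By \eqref{eq:local} and the optimality condition, $b_\lambda=b+\gamma\beta$. Put $\varrho=\gamma\Gamma(\beta)/(4N^3)$, so that $\varrho\ge1/(4N^4\sqrt n)$, and let $|\tilde b-b_\lambda|\le\varrho$.

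The $\|\cdot\|$-ball of radius $\tau+N\varrho$ around $\tilde b$ contains the ball of radius $\tau$ around $b_\lambda$. By \eqref{eq:local}, the patterns on this smaller ball generate $F$, and $\Gamma>\gamma\Gamma(\beta)$ on it. The larger ball lies within Euclidean distance $2N^2\varrho$ of the smaller one. Since $\Gamma$ is $2N$-Lipschitz, the larger ball lies in $\mO$. Hence $\tilde b\in\mS$, and the path has length at least $\varrho$ inside $\mS$.

2) \emph{The path is bounded.} Since $\tilde\beta+X^+\eps$ is a least-squares solution, $\pen(b_\lambda)\le\pen(\tilde\beta+X^+\eps)$. By (F4), $|X^+\eps|\le N^3$ with probability at least $1-2/N$. On this event, $\kappa=(1+|b_\lambda-\tilde\beta|^2)^{1/2}\le N^C$ for all $\lambda$. Let $\ell$ be the length of the part of the path on which $b_\lambda\in\mS$ and $\kappa\le N^C$. By Markov's inequality, the probability in the theorem is at most $2/N+\E\ell/\varrho$.

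3) \emph{The expected length.} Only faces $G\subseteq F$ with $k\le n$ contribute. For such a face, $\tilde\beta\in T_G$. Write $X=(A,\tilde A)$ as in the proof of Theorem~\ref{thm:law}, and let $e$ be the common $T_G$-component of the points of $G$. Then $0<|e|\le N$.

Put $w=\lambda e$. The pattern of $b_\lambda$ is $G$ if and only if $\tilde\beta+h_w$ has pattern $G$ and $X'z\in\mu G$, where $z=(\eps-Ah_w)/R_w$ and $\mu=\lambda/R_w$. These $\lambda$ form an interval, on which the path has speed $|M^{-1}e|$. Given $(A,\eps)$, the vector $\tilde A'z$ is standard normal.

We apply Lemma~\ref{lem:w}, in which $a=\mu e$. The diagonal entries of $\adj M_*$ are principal minors of order $k-1$, and the covariance of $W$ is at most $I_k$. Applying (F3) and $\det(W+aa')=\det W+a'(\adj W)a$ to these submatrices gives
$$
\E|(\adj M_*)e|\le|e|\,\E\operatorname{tr}(\adj M_*)\le|e|\,k\,(1+|a|^2)\frac{(n-1)!}{(n-k)!}\le N^4(1+\mu^2)\frac{(n-1)!}{(n-k)!}.
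$$
Substituting $d\lambda=R\,d\mu$ at fixed $R$, we obtain
$$
\E\ell\le N^4\int_0^\infty(1+\mu^2)\sum_G\iiint\frac{c_n}{\kappa^{n-1}}\,\phi_p(v)\,\phi(R+v'h)\,\frac{R^{n-k}}{(n-k)!}\,dh\,dv\,dR\,d\mu .
$$
The inner integral is over $R>0$, $v\in\mu G$ and those $h$ with $\kappa\le N^C$ for which $\tilde\beta+h$ has pattern $G$ and lies in $\mS$. Such an $h$ exposes the face $\mu G$ of $\mu F$.

The integrand is $\kappa^3c_n/c_{n+1}$ times the density of Theorem~\ref{thm:law} for the local problem with $Q=\mu F$ and $n+1$ observations. Let $q(\mu)=\P(\mE,\ \tilde\beta+\hat h\in\mS)$ in that problem. Since $c_{n+1}/c_n=\E\chi_{n+1}\ge\sqrt n$,
$$
\E\ell/\varrho\le N^C\int_0^\infty(1+\mu^2)\,q(\mu)\,d\mu .
$$

4) \emph{Bounding $q$.} The set $\mS$ is a cone and depends on $\beta$ only through $F$. The upper bound in \eqref{eq:sandwich}, applied to $\tilde\beta$, therefore gives
$$
q(\mu)\le\pi_{\mu F}\big(\mS,(1+\gamma)^2\nu_+(\mu F)\big)+2e^{-t^2/2}.
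$$
We use this for $\mu\le N^3$. For larger $\mu$, note that $b=\tilde\beta+\hat h\in\mS$ implies $b\ne0$ and $V(\hat g)\in\mu\,\dpen(b)$. Thus
$$
\mu\pen(b)=\big(\hat g+\sqrt{\hat\nu}\,(\tilde\beta-b)\big)'b\le\big(|\hat g|+\xi|\tilde\beta|\big)\,|b|,
$$
and so $\mu\le N(|\hat g|+2N\xi/\sqrt n)$. By \eqref{eq:tv} and (F2), $q(\mu)\le Ce^{-c\mu^2/N^4}$. The range $\mu>N^3$ thus contributes at most $C/N$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:lasso}}

By symmetry, assume that $\beta$ is positive on its support $I$. For $Q=\mu F$ we have $H_j=g_j-\mu$ for $j\in I$, and $|H_j|=(|g_j|-\mu)_+$ for $j\notin I$. With the supremum norm,
$$
\mS=\Big\{b:\min_{j\in I}b_j>\max_{j\notin I}|b_j|\Big\}.
$$
Put $\delta^*=\delta_{\mu^*F}$. Since $\delta^*\ge s\to\infty$, (F6) gives $\delta^*/\delta\to1$.

We also have $\delta/\log p\to\infty$. This is clear if $s\ge\sqrt p$, or if $(\mu^*)^2\ge\frac12\log p$. In the remaining case, $\delta^*\ge(p-s)\P(|g_1|>\mu^*+1)\ge\sqrt p$ for large $p$.

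\begin{proof}[Proof of Theorem~\ref{thm:lasso}, part 1]
The minimizer $\mu=\mu^*$ solves $s\mu=(p-s)\E(|g_1|-\mu)_+$. At $\mu=L_0$ the right side is at most $1$, so $0<\mu^*\le L_0$. The identity $\E(|g_1|-\mu)_+^2=\P(|g_1|>\mu)-\mu\E(|g_1|-\mu)_+$ then gives
$$
\E k(g)=s+(p-s)\P(|g_1|>\mu^*)=\delta^*.
$$
As $k(g)-s$ is binomial and $n\ge(1+\eta)\delta$, there is $c>0$ such that $\P(n-k(g)\ge cn)\to1$. Lemma~\ref{lem:mass} with $t=n^{1/4}$ shows that $\P(\mE)\to1$.

Let $\theta=\sigma/\sqrt{\hat\nu}$, so that $|r|=\theta\hat m$. By Corollary~\ref{cor:coupling}, (F2) and Chebyshev's inequality,
$$
\hat\nu=(1+o_\P(1))(n-\delta),\qquad \frac{\hat m}{n-k(\hat g)}=1+O_\P(n^{-1/2}).
$$
Hence $\alpha/\theta\ge(\sqrt{1+\eta}-o_\P(1))L$. Define $\tau$ as in the statement, using the residual of the local problem and $k(\hat g)$ in place of $\hat k$. Then $\tau=(1+o_\P(1))\,\theta(L_0-\mu^*)$, and $\tau\ge\theta(L_0-\mu^*)$ with probability tending to one.

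By \eqref{eq:tv} and a union bound, $\max_{j\notin I}|\hat g_j|\le L_0$ and $\min_{j\in I}\hat g_j\ge-L_1$ with probability tending to one. So, with probability tending to one, $b=\beta+\theta H(\hat g)$ satisfies
$$
|b_j|\le\theta(L_0-\mu^*)\le\tau\quad(j\notin I),\qquad b_j\ge\alpha-\theta(\mu^*+L_1)>\tau\quad(j\in I).
$$
In particular $b\in\mO$. Thus $b$ is the unique minimizer $\hat\beta$, and $\hat k=k(\hat g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lasso}, part 2]
Passing to subsequences, it suffices to treat two cases.

1) Let $n\le(1-\eta/2)\delta$. Recovery requires accessibility, which is known to fail here \citep{ALMT}; we include a short argument. Take $Q=\cone(F)$. If $X'z\in F$ and $z'\eps>0$, then the local problem, a projection onto a polyhedral cone, has a non-zero residual. Conditioning on $X$ gives
$$
\P(\beta\text{ is accessible})\le2\P(\mE)=2\P(k(g)<n).
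$$
Given its cell, $|H|^2$ has the $\chi^2_k$ law, whose median is at most $k$. So $\P(k(g)<n)\le2\P(|H|^2\le n)$, which tends to zero by (F2).

2) Let $n>(1-\eta/2)\delta$, and put $\nu=n/(1-\eta)-\delta$. Then
$$
\max(\eta n/2,\ n-\delta+\eta n)\le\nu\le n/(1-\eta),
$$
and the hypothesis reads $\alpha\le\sigma L/\sqrt\nu$. Suppose that a minimizer lies in $\mS$. If we increase the non-zero coordinates of $\beta$ and of this minimizer by the same amounts, the optimality condition and membership in $\mS$ are preserved. We may therefore assume that $\beta_j=\alpha=\sigma L/\sqrt\nu$ for all $j\in I$.

Take $t=c\sqrt n$, with $c>0$ small and depending only on $\eta$. Since $\delta_{\mu F}\ge\delta$ and $\delta\le2n$, for all $\mu$ we have
$$
\nu_+(\mu F)\le n-\delta+\eta n/2\le\big(1-\eta(1-\eta)/2\big)\nu .
$$
Fix $\gamma\in(0,1)$, depending only on $\eta$, such that $(1+\gamma)^2\nu_+(\mu F)\le(1-\gamma)^2\nu$ for all $\mu$. We have $\Gamma(\beta)=2\alpha$, and $\sqrt n\,\alpha/\sigma$ is of order $L$. So Theorem~\ref{thm:path} applies with $N=p$ for large $p$. The term $e^{-t^2/2}$ decays faster than any power of $p$, because $n/\log p\to\infty$. By the description of $H$ and $\mS$, the supremum over $\mu$ is at most
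$$
\P\big(Y_0+Y_1<(1-\gamma)L\big)\le\sum_{i=0}^1\P(Y_i<L_i-\gamma L/2),
$$
where $Y_0=\max_{j\notin I}g_j$ and $Y_1=\max_{j\in I}(-g_j)$.

Each $Y_i$ is a maximum of $p_i=e^{L_i^2/2}\to\infty$ independent standard normals, and $L^2\ge2\log(p/2)$. If $L_i\le\gamma L/4$, the $i$th term is at most $\exp(-p_i\gamma^2L^2/32)$. Otherwise $p_i\ge(p/2)^{\gamma^2/16}$, and for large $p$ the term is at most
$$
\P\big(Y_i<(1-\gamma/2)L_i\big)\le\exp(-p_i^{\gamma/2}).
$$
Both bounds decay faster than any power of $p$. Hence the right side of Theorem~\ref{thm:path} tends to zero.
\end{proof}

\end{document}
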